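\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}[remark]{Definition}
\newtheorem{notation}[remark]{Notation}
\newtheorem{example}[remark]{Example}
\newtheorem{conventions}[remark]{Conventions}
\theoremstyle{plain}
\newtheorem{theorem}[remark]{Theorem}
\newtheorem{lemma}[remark]{Lemma}
\newtheorem{fact}[remark]{Fact}
\newtheorem{corollary}[remark]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fol}{\mathcal{F}}
\newcommand{\II}{\mathit{II}}
\newcommand{\Cloc}{C^\infty_{\mathrm{loc}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\bigabs}[1]{\big\lvert#1\big\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Riem}{Riem}
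\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\inte}{interior}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Small functions yield conformal metrics of bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"uller and Nardmann proved that every Riemannian metric $g_0$ is conformal to a complete one whose curvature and its derivatives decay, and whose injectivity and convexity radii grow, at arbitrarily prescribed rates. They also treated foliations and indefinite metrics. We give a short proof of these results: the metric $f^{-2}g_0$ has the required properties for \emph{every} positive function $f$ that is small enough together with its derivatives. Such functions come from a partition of unity, and all estimates follow from one rescaling of coordinates. No curvature computation and no comparison geometry is needed. The abstract theorem about flatzoomers follows from the same functions in a few lines.
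\end{abstract}

\maketitle

\section{Introduction. Statement of results} \label{intro}

Nomizu and Ozeki \cite{NO} showed that a Riemannian metric can always be made complete by a conformal change, and Greene \cite{Greene} constructed on each manifold a metric of bounded geometry. Can bounded geometry be achieved by a conformal change as well? After partial results of Eichhorn--Fricke--Lang \cite{EFL}, M\"uller and Nardmann \cite{MN} answered this affirmatively, in a strong form that includes foliated and semi-Riemannian manifolds. The purpose of this article is to give a much simpler proof of their theorem. We begin with the Riemannian statement.

\begin{conventions}
We count $0$ as an element of $\N$. A manifold is second countable and real-analytic, and has constant dimension and no boundary. Metrics and foliations are of class $C^\infty$. A \textbf{compact exhaustion} of $M$ is a sequence $(K_i)_{i\in\N}$ of compact, possibly empty sets that cover $M$ and satisfy $K_i\subseteq\inte(K_{i+1})$. For a tensor field $T$ and a semi-Riemannian metric $h$, we put $\abs{T}_h:=\abs{\langle T,T\rangle_h}^{1/2}$. The Riemann tensor $\Riem_g$ is regarded as a $4$-linear form, and $\nabla_g^i$ is the $i$th covariant derivative. The injectivity and convexity radii $\inj_g\geq\conv_g$ are functions on $M$; their definitions are recalled in Section \ref{radii}.
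\end{conventions}

\begin{theorem}[{\cite[Theorem 1.4]{MN}}] \label{main}
Let $(M,g_0)$ be a Riemannian manifold with a compact exhaustion $(K_i)_{i\in\N}$, and let $\iota,u_0,\eps_0,\eps_1,\ldots$ be positive continuous functions on $M$. There is a real-analytic function $u>u_0$ such that $g:=\e^{2u}g_0$ is complete, has $\inj_g\geq\conv_g>\iota$, and satisfies $\abs{\nabla_g^i\Riem_g}_g<\eps_i$ on $M\setminus K_i$ for all $i\in\N$.
\end{theorem}

\begin{corollary} \label{maincor}
Each Riemannian metric $g_0$ is conformal to a metric $g$ of bounded geometry: $\inj_g\geq1$, and all functions $\abs{\nabla_g^i\Riem_g}_g$ are bounded. If $g_0$ is real-analytic, $g$ can be chosen real-analytic.
\end{corollary}
\begin{proof}
Take $\iota=u_0=\eps_i=1$ in \ref{main}. On the compact set $K_i$, the function $\abs{\nabla_g^i\Riem_g}_g$ is bounded by continuity.
\end{proof}

The proof in \cite{MN} has three ingredients. An induction over tensor expressions shows that the curvature quantities are \emph{flatzoomers}, i.e., are bounded by $\e^{-\alpha u}$ times a polynomial in the jet of $u$. The radii are estimated through the theorems of Klingenberg and Whitehead and a lower bound for the length of geodesic loops. Finally, the resulting differential inequalities for $u$ are solved with special cutoff functions on collars of the boundaries $\partial K_i$. (A version of this method for families of metrics is given in \cite{BM}.)

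We take $f=\e^{-u}$ as the unknown instead. In coordinates, the map $y\mapsto x+f(x)y$ pulls $f^{-2}g_0$ back to the metric with coefficients
\[
q(y)^{-2}\,(g_0)_{ab}\big(x+f(x)y\big), \qquad\text{where}\quad q(y)=\frac{f(x+f(x)y)}{f(x)}\,.
\]
Now $q(0)=1$, and the first derivatives of $q$ are just those of $f$, because the chain rule cancels the denominator. So if $f$ and its derivatives are small, the pulled-back metric is nearly constant on a large ball. This controls curvature and radii at the same time. Moreover, smallness of $f$ is a convex condition, and thus a partition of unity suffices to achieve it.

\medskip
The argument is the same for the general theorem. Let $\Fol$ be a foliation on whose leaves a semi-Riemannian metric $g$ is nondegenerate. We write $g_L$ for the induced metric on a leaf $L$, and $g_\Fol$ for the collection of these metrics; $\nabla_{g_\Fol}^i\Riem_{g_\Fol}$ is formed leaf by leaf. With $\pr$ denoting the $g$-orthogonal projection onto $T\Fol$, the second fundamental form of $\Fol$ is the trilinear form on $M$ given by $\II^\Fol_g(X,Y,Z):=g\big(\nabla_{\pr X}\pr Y,\,Z-\pr Z\big)$.

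\begin{theorem}[{\cite[Theorem 1.8]{MN}}] \label{general}
Let $(M,\Fol)$ be a foliated manifold with a compact exhaustion $(K_i)_{i\in\N}$. Let $g_0,h_0$ be semi-Riemannian metrics on $M$, of any signatures, which are nondegenerate on the leaves. Let $\iota,u_0,\eps_0,\eps_1,\ldots$ be positive continuous functions on $M$. There is a real-analytic function $u>u_0$ such that $g:=\e^{2u}g_0$ and $h:=\e^{2u}h_0$ satisfy:
\begin{enumerate}[label=(\roman*)]
\item\label{g1} $\bigabs{\nabla_g^i\Riem_g}_h<\eps_i$ on $M\setminus K_i$, for all $i\in\N$.
\item\label{g2} If $g_0$ is Riemannian, $g$ is complete and $\inj_g\geq\conv_g>\iota$.
\item\label{g3} $\bigabs{\nabla_{g_\Fol}^i\Riem_{g_\Fol}}_{h_\Fol}<\eps_i$ on $M\setminus K_i$, for all $i\in\N$.
\item\label{g4} If $(g_0)_\Fol$ is Riemannian, every leaf $(L,g_L)$ is complete and $\inj_{g_L}\geq\conv_{g_L}>\iota|_L$.
\item\label{g5} $\bigabs{\nabla_g^i\II^\Fol_g}_h<\eps_i$ on $M\setminus K_i$, for all $i\in\N$.
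\end{enumerate}
\end{theorem}

Theorem \ref{main} is obtained by taking $h_0=g_0$ and the foliation of codimension $0$. In contrast to \cite{MN}, we do not need the sets $K_i$ to have smooth boundaries.

\begin{remark} \label{berger}
In \cite{MN}, the items \ref{g2} and \ref{g4} contain the chain $\inj\geq2\conv>\iota$. Its two lower bounds, $\inj>\iota$ and $2\conv>\iota$, follow from ours. The comparison $\inj\geq2\conv$ is not arranged by the construction in \cite{MN}; it is quoted there as a property of all complete metrics. That property is Berger's inequality between the \emph{global} radii, $\inf\inj\geq2\inf\conv$ (\cite{Berger}; see \cite[\S2]{Mitrea} for noncompact manifolds). It holds for our metrics $g$ and $g_L$ too, since they are complete. For the radii at a single point, the comparison does not follow from completeness, as Example \ref{cusp} shows. The pointwise reading is therefore not established in \cite{MN}, and we do not claim it.
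\end{remark}

Several of our ingredients have precedents. Rescaling a chart and passing to a flat limit is the standard blow-up technique of geometric analysis. Functions $\rho$ for which $\rho^{-2}g_0$ has uniformly controlled charts are the singularity functions of Amann \cite{Amann}, and a slowly varying local length scale is familiar from Whitney's cube decomposition \cite{Whitney}. Section \ref{radii} follows the classical argument for the existence of convex neighborhoods, which goes back to Whitehead \cite{Whitehead}. From \cite{MN} we keep the decomposition of $M$ into overlapping shells and the final analytic approximation. The cutoff functions of \cite[Lemma 4.3]{MN} interpolate linearly between two values of $\e^{-cu}$, so they are a one-dimensional forerunner of our choice of $f$. What we add is the observation that smallness of $f$ alone implies all the estimates.

\medskip
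Section \ref{zoom} contains the rescaling and the curvature estimates, and Section \ref{radii} treats the radii. In Section \ref{mainproof} we construct $f$ and prove Theorem \ref{general}. There we also reprove the abstract flatzoomer theorem of \cite{MN}, although we do not use it.

\section{Zoom sequences} \label{zoom}

We fix $M,\Fol,g_0,h_0$ as in Theorem \ref{general}, and put $n:=\dim M$ and $p:=\dim\Fol$. Convergence in $\Cloc$ means that all derivatives converge uniformly on compact sets.

\begin{definition}
A \textbf{zoom sequence at $x\in M$} consists of points $x_\nu\to x$ and functions $f_\nu\in C^\infty(M,\R_{>0})$ which converge to $0$ in $\Cloc$ on some open neighborhood of $x$.
\end{definition}

Given a zoom sequence at $x$, we use a foliation chart to identify a neighborhood of $x$ with $\R^n$, the plaques being the planes $\R^p\times\{t\}$. After discarding finitely many $\nu$, all $x_\nu$ lie in this chart. We define
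\[
z_\nu\colon\R^n\to\R^n\subseteq M,\qquad z_\nu(y):=x_\nu+f_\nu(x_\nu)\,y\,.
\]
This diffeomorphism of $\R^n$ sends $0$ to $x_\nu$ and plaques to plaques.

\begin{lemma} \label{zoomlemma}
The metrics $z_\nu^*(f_\nu^{-2}g_0)$ converge in $\Cloc(\R^n)$ to the metric with the constant coefficients $(g_0)_{ab}(x)$. The same is true for $h_0$.
\end{lemma}
\begin{proof}
The coefficients of $z_\nu^*(f_\nu^{-2}g_0)$ are $q_\nu^{-2}\cdot\big((g_0)_{ab}\circ z_\nu\big)$, where $q_\nu:=(f_\nu\circ z_\nu)/f_\nu(x_\nu)$. Since $x_\nu\to x$ and $f_\nu(x_\nu)\to0$, the maps $z_\nu$ converge in $\Cloc$ to the constant map $x$. Hence
\[
(g_0)_{ab}\circ z_\nu\to(g_0)_{ab}(x) \qquad\text{and}\qquad \partial_aq_\nu=(\partial_af_\nu)\circ z_\nu\to0
\]
in $\Cloc$. Because $q_\nu(0)=1$, the second statement gives $q_\nu\to1$ in $\Cloc$.
\end{proof}

For $i\in\N$ and $f\in C^\infty(M,\R_{>0})$, we consider the function
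\[
\Psi_i(f):=\bigabs{\nabla_g^i\Riem_g}_h+\bigabs{\nabla_{g_\Fol}^i\Riem_{g_\Fol}}_{h_\Fol}+\bigabs{\nabla_g^i\II_g^\Fol}_h\,,
\qquad\text{where } g=f^{-2}g_0,\;\; h=f^{-2}h_0\,.
\]

\begin{corollary} \label{curv}
For every zoom sequence and every $i\in\N$, we have $\Psi_i(f_\nu)(x_\nu)\to0$.
\end{corollary}
\begin{proof}
The three norms are natural under diffeomorphisms that preserve the foliation. So we may evaluate them at $0\in\R^n$, for the metrics $z_\nu^*(f_\nu^{-2}g_0)$, $z_\nu^*(f_\nu^{-2}h_0)$ and the fixed foliation by planes. There they are continuous functions of the $(i+2)$-jets of the two metrics at $0$, on the set of jets that are nondegenerate on $\R^n$ and on $\R^p\times\{0\}$. By Lemma \ref{zoomlemma}, these jets converge to the jets of two constant metrics, which belong to that set by hypothesis. A constant metric is flat, and parallel planes are flat and totally geodesic for it. Thus all three limits vanish.
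\end{proof}

\section{Injectivity and convexity radii} \label{radii}

Let $(L,g)$ be a Riemannian manifold, complete or not. The number $\inj_g(x)$ is the supremum of all $r$ such that $\exp_x$ is defined on the open $r$-ball in $T_xL$ and embeds it. For such $r$, the Gauss lemma shows that the image is the open metric $r$-ball around $x$, and that the radial geodesics are the unique shortest curves in $L$ from $x$ to its points. A set $A\subseteq L$ is \textbf{strongly convex} iff any two of its points are joined by a unique shortest geodesic of $L$, this geodesic lies in $A$, and no other geodesic in $A$ joins them. As in \cite{MN}, $\conv_g(x)$ is the supremum of all $R\leq\inj_g(x)$ such that the open balls around $x$ of radius less than $R$ are strongly convex.

\begin{lemma} \label{convlemma}
Let $(L_\nu,g_\nu)$ be Riemannian manifolds, each containing $\R^p$ as an open submanifold. If the restrictions $g_\nu|_{\R^p}$ converge in $\Cloc$ to a constant Riemannian metric, then $\conv_{g_\nu}(0)\to\infty$.
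\end{lemma}
\begin{proof}
After a linear change of coordinates, the limit is the euclidean metric. The Christoffel symbols of $g_\nu$ tend to $0$ in $\Cloc$. Solutions of an ordinary differential equation, and their derivatives with respect to the initial values, depend continuously on the equation. Hence the exponential maps of $g_\nu$ satisfy
\begin{equation} \label{exp}
\exp^\nu_y(v)\to y+v \qquad\text{in }\Cloc(\R^p\times\R^p)\,,
\end{equation}
the left-hand side being defined and $\R^p$-valued on any given compact set once $\nu$ is large.

Fix $R>0$. Let $B_r\subseteq L_\nu$ be the open $g_\nu$-ball of radius $r$ around $0$, and let $\rho:=\dist_{g_\nu}(0,\cdot)^2$. We claim that for all large $\nu$:
\begin{enumerate}[label=(\alph*)]
\item\label{a} $\inj_{g_\nu}\geq3R$ on $B_R$;
\item\label{b} on $B_{2R}$, the function $\rho$ is smooth and $\Hess_{g_\nu}\rho\geq g_\nu$.
\end{enumerate}
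Let $\nu$ be large and $\abs{y}\leq2R$. By \eqref{exp}, the derivative of $\exp^\nu_y$ differs from the identity by at most $\frac12$ in operator norm on the convex set $V:=\{\abs{v}\leq4R\}$. So $\exp_y^\nu$ embeds $V$. Since $V$ contains the $g_\nu$-ball of radius $3R$ in $T_yL_\nu$, we get $\inj_{g_\nu}(y)\geq3R$. In particular, $B_R$ is the image under $\exp_0^\nu$ of the $R$-ball in $T_0L_\nu$, and thus lies in $\{\abs{y}\leq2R\}$ by \eqref{exp}. This proves \ref{a}. For \ref{b}, we pull back by $\exp^\nu_0$. Then $\rho|_{B_{2R}}$ becomes the quadratic form $v\mapsto g_\nu|_0(v,v)$, which converges to $\abs{v}^2$. By \eqref{exp}, the pulled-back metric converges in $C^1$ on $V$ to the euclidean one. Hence the Hessian converges uniformly to twice the euclidean metric, and \ref{b} follows.

Now let $r\leq R$ and $y,y'\in B_r$. The distance of these points is less than $2R$, so by \ref{a} they are joined by a unique shortest geodesic $\gamma$. Each point of $\gamma$ has distance less than $R$ from $y$ or from $y'$, so $\gamma$ lies in $B_{2R}$. By \ref{b}, $\rho\circ\gamma$ is convex, and therefore $\gamma$ stays in $B_r$. If $c\colon[0,\ell]\to B_r$ is any unit-speed geodesic from $y$ to $y'$, then $(\rho\circ c)''\geq1$ yields
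\[
\ell^2/8\;\leq\;\tfrac12\big(\rho(y)+\rho(y')\big)-\rho\big(c(\ell/2)\big)\;<\;R^2\,.
\]
Thus $\ell<3R$, and $c=\gamma$ by \ref{a}. So $B_r$ is strongly convex, and $\conv_{g_\nu}(0)\geq R$.
\end{proof}

We return to the setting of Section \ref{zoom}. For $f\in C^\infty(M,\R_{>0})$ and $g=f^{-2}g_0$, let
\[
\Lambda(f)(x):=\frac{1}{\conv_g(x)}+\frac{1}{\conv_{g_L}(x)}\,,
\]
where $L$ is the leaf through $x$ and $1/\infty:=0$. The first summand is omitted unless $g_0$ is Riemannian, and the second unless $(g_0)_\Fol$ is Riemannian.

\begin{corollary} \label{rad}
For every zoom sequence, we have $\Lambda(f_\nu)(x_\nu)\to0$.
\end{corollary}
\begin{proof}
The map $z_\nu$ identifies $\R^n$ with an open subset of $M$. It also identifies $\R^p\times\{0\}$ with a plaque, hence with an open subset of the leaf through $x_\nu$. In both cases, Lemma \ref{zoomlemma} provides the hypothesis of Lemma \ref{convlemma}.
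\end{proof}

The following example serves only to justify Remark \ref{berger}.

\begin{example} \label{cusp}
Consider the quotient of the hyperbolic upper half-plane by $\zeta\mapsto\zeta+4$, which is complete, and let $x$ be the image of $\mathrm{i}$. The formula $\sinh\big(\frac12\dist(\zeta,\zeta')\big)=\abs{\zeta-\zeta'}\big/\big(2\sqrt{\operatorname{Im}\zeta\operatorname{Im}\zeta'}\big)$ gives $\inj(x)=\frac12\dist(\mathrm{i},\mathrm{i}+4)=\arsinh2$. An open ball $B$ around $\mathrm{i}$ of radius at most $\arsinh1$ lies in the strip $\abs{\operatorname{Re}\zeta}<1$. So the translates of $B$ are disjoint, and for $\zeta,\zeta'\in B$, the point $\zeta'$ is strictly closer to $\zeta$ than its other translates are. The image of $B$ is therefore strongly convex, and
\[
2\conv(x)\;\geq\;2\arsinh1\;=\;\arsinh\sqrt8\;>\;\inj(x)\,.
\]
\end{example}

\section{Proof of the main results} \label{mainproof}

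\begin{notation}
We fix an auxiliary Riemannian metric $\eta$ on $M$ and put $\norm{f}_{m,W}:=\sup_W\sum_{l=0}^m\abs{\nabla_\eta^lf}_\eta$, with $\sup\emptyset:=0$. Setting $K_{-2}:=K_{-1}:=\emptyset$, we define for $j\in\N$
\[
C_j:=K_j\setminus\inte(K_{j-1})\,,\qquad W_j:=K_{j+1}\setminus K_{j-2}\,.
\]
The set $C_j$ is compact, and $W_j$ is a relatively compact neighborhood of it. Every compact set meets only finitely many $W_j$. The $C_j$ cover $M$, and those with $j>i$ cover $M\setminus K_i$.
\end{notation}

As in \cite{MN}, real-analyticity comes from the following classical approximation theorem. It is not needed if one is content with a smooth $u$.

\begin{fact}[Whitney, Grauert] \label{approx}
Given $f_0\in C^\infty(M,\R)$ and numbers $k_j\in\N$, $\delta_j>0$, there is a real-analytic $f\colon M\to\R$ with $\norm{f-f_0}_{k_j,W_j}<\delta_j$ for all $j\in\N$.
\end{fact}

On $\R^N$, this is \cite[Lemma 6]{Whitney}, and holds for any locally finite family of bounded sets $W_j$. In general, one embeds $M$ as a closed real-analytic submanifold of some $\R^N$ \cite{Grauert}, extends $f_0$ smoothly, approximates, and restricts.

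\begin{lemma} \label{small}
For every sequence $(k_j)_{j\in\N}$ of positive integers, there is a real-analytic $f\colon M\to\R_{>0}$ with $\norm{f}_{k_j,W_j}<1/k_j$ for all $j\in\N$.
\end{lemma}
\begin{proof}
Let $(\chi_l)_{l\in\N}$ be a locally finite smooth partition of unity with compact supports. The support of $\chi_l$ meets only finitely many $W_j$, so there is a $c_l>0$ with $c_l\norm{\chi_l}_{k_j,W_j}\leq2^{-l-2}/k_j$ for all $j$. The function $f_0:=\sum_lc_l\chi_l$ is smooth and positive, and $\norm{f_0}_{k_j,W_j}\leq1/(2k_j)$. Now apply Fact \ref{approx}, with $\delta_j>0$ smaller than both $1/(2k_j)$ and $\inf_{W_j}f_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Fix $j\in\N$. We choose a constant $\theta_j\in\left]0,1\right]$ which is smaller on $C_j$ than each of the functions $1/\iota,\eps_0,\dots,\eps_j$. We claim that there is an integer $k_j\geq1$ such that every $f\in C^\infty(M,\R_{>0})$ with $\norm{f}_{k_j,W_j}<1/k_j$ satisfies
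\begin{equation} \label{goal}
\e^{u_0}f+\Lambda(f)+\Psi_0(f)+\dots+\Psi_j(f)<\theta_j \qquad\text{on }C_j\,.
\end{equation}
Otherwise, for each $\nu\geq1$ there is a positive $f_\nu$ with $\norm{f_\nu}_{\nu,W_j}<1/\nu$ that violates \eqref{goal} at some point $x_\nu\in C_j$. A subsequence of $(x_\nu)$ converges to some $x\in C_j$. Since $W_j$ is a neighborhood of $x$, we obtain a zoom sequence at $x$. Along it, the left-hand side of \eqref{goal} tends to $0$ by the Corollaries \ref{curv} and \ref{rad}. This contradiction proves the claim.

Lemma \ref{small} gives us a positive real-analytic $f$ that satisfies \eqref{goal} for all $j$. Let $u:=-\ln f$, so that $g=f^{-2}g_0$ and $h=f^{-2}h_0$. From $\e^{u_0}f<1$ we get $u>u_0$. Each point of $M\setminus K_i$ lies in some $C_j$ with $j>i$, so $\Psi_i(f)<\eps_i$ holds there. This proves \ref{g1}, \ref{g3} and \ref{g5}. Finally, $\Lambda(f)<\min\{1,1/\iota\}$ shows that the convexity radii in \ref{g2} and \ref{g4}, and with them the injectivity radii, exceed $\max\{1,\iota\}$. In particular, every unit-speed geodesic can be continued for time $1$ beyond each of its points, so these metrics are complete.
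\end{proof}

We close with the abstract result from which Theorem \ref{general} is deduced in \cite{MN}. Let $\Phi$ assign to each $u\in C^\infty(M,\R)$ a function $\Phi(u)\colon M\to\R_{\geq0}$. Following \cite[Definition 2.9]{MN}, we call $\Phi$ a \textbf{quasi-flatzoomer} for $(K_i)_{i\in\N}$ iff there are $m,d\in\N$, $\alpha>0$, $w_0\in C^0(M,\R)$, and a polynomial $P$ of degree at most $d$ whose coefficients are continuous functions on $M$, such that for all $j\in\N$,
\begin{equation} \label{qfz}
\Phi(u)\leq\sup_{W_j}\;\e^{-\alpha u}P\big(u,\abs{\nabla_\eta^1u}_\eta,\dots,\abs{\nabla_\eta^mu}_\eta\big)
\quad\text{on $K_j\setminus K_{j-1}$, whenever $u>w_0$ on $W_j$.}
\end{equation}

\begin{theorem}[{\cite[Theorem 4.1]{MN}}] \label{flatzoom}
Let $\Phi_0,\Phi_1,\ldots$ be quasi-flatzoomers for a compact exhaustion $(K_i)_{i\in\N}$ of $M$, let $\eps_0,\eps_1,\ldots\in C^0(M,\R_{>0})$, and let $w\in C^0(M,\R)$. There is a real-analytic function $u>w$ with $\Phi_i(u)<\eps_i$ on $M\setminus K_i$ for all $i\in\N$.
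\end{theorem}
\begin{proof}
This time we put $u:=1/f$. Fix $j$ and $i\leq j$, and let $m,d,\alpha,w_0,P$ be the data of $\Phi_i$. Suppose that $f>0$ and $\norm{f}_{k,W_j}<1/k$ for some integer $k>m$. On $W_j$, we then have $u>k\geq1$, and the derivatives of $f$ up to order $m$ have norm at most $1$. Differentiating $\nabla_\eta u=-u^2\nabla_\eta f$ repeatedly, we obtain there $\abs{\nabla^l_\eta u}_\eta\leq A_l\,u^{l+1}$ for $l\leq m$, with constants $A_l$ that depend only on $l$. Thus the supremum in \eqref{qfz} is at most $A\sup_{t\geq k}\e^{-\alpha t}t^{(m+1)d}$, where $A$ does not depend on $f$ or $k$. This bound tends to $0$ as $k\to\infty$.

Hence there is a $k_j$ such that $\norm{f}_{k_j,W_j}<1/k_j$ implies the following for all $i\leq j$: on $W_j$, the function $u$ exceeds $w$ and the function $w_0$ belonging to $\Phi_i$; and on $K_j\setminus K_{j-1}$, we have $\Phi_i(u)<\eps_i$. Lemma \ref{small} provides a real-analytic $f$ that satisfies this condition for all $j$.
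\end{proof}

\end{document}
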